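# Separating holes: a short proof of the existence of shellable h-tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welschinger proved that every finite relative simplicial complex carries a shellable $h$-tiling after finitely many stellar subdivisions at facets or ridges, and a Morse shelling after one barycentric subdivision. We give a short, self-contained proof. Listing the facets by dimension cuts the complex into Boolean intervals with some faces removed, which we call holes. Stellar subdivisions at facets and ridges only redistribute the holes, so it suffices to separate them. The method also improves the running time from quadratic to linear.

## 1. Introduction

Morse tiles and Morse shellings were introduced by Salepci and Welschinger [SW]. We reprove the following existence theorem in full. Definitions are recalled in §2.

**Theorem 1** (Welschinger [W1, Theorem 1.3]). *Let $S$ be a finite relative simplicial complex, not necessarily pure, with $N$ facets.*

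*(a) $S$ carries a shellable $h$-tiling after finitely many stellar subdivisions at facets. The same holds with ridges instead of facets, or with mixed subdivisions: the type of each step may be prescribed arbitrarily.*

*(b) The barycentric subdivision of $S$ is Morse shellable.*

*(c) In bounded dimension, the subdivisions and the shellings can be computed in time $O(N^2)$.*

**Previous work.** The only proof of (a) that I know is the original one. It has four stages:

1. A case analysis describes the stellar subdivisions of a Morse tile [W1, Theorem 1.1].
2. An induction on the number and dimensions of the missing faces turns a relative simplex into Morse tiles [W1, Proposition 3.7].
3. A second induction turns a Morse tile into basic and critical tiles [W1, Proposition 3.5].
4. For ridges, both inductions are repeated globally, because a subdivision also affects neighbouring tiles [W1, §4].

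Part (b) is deduced in [W1] from a shelling of the barycentric subdivision of a basic tile. It is refined in [W2].

**What is new.** We replace these four stages by one conservation law (Lemma 2) and one decreasing integer. Morse tiles play no role in our proof of (a). Facets, ridges, mixed sequences and neighbouring tiles are all handled by the same computation. The proof of Theorem 1 is complete at the end of §3 and uses no outside result.

Section 4 contains by-products. In dimension $n$, subdividing all facets or all ridges $n+1$ times always suffices. This bound is sharp for facets when $n\ge2$, and it gives a linear-time algorithm. We also identify all the critical tiles, and recover the tiling theorem [W1, Theorem 1.1].

**Borrowed ideas.** Restriction sets and the lexicographic shelling by descents are classical [B, BW]. From [W1] we keep three ideas: listing facets by decreasing dimension, shelling a stellar subdivision with the cones over missing ridges first, and observing that the missing members of a chain span a single face. Our proof of (b) is a direct version of the argument in [W1]. The main simplification is in (a).

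## 2. Tiles and holes

Faces are sets of vertices. We write $F+v=F\cup\{v\}$, $F-v=F\setminus\{v\}$ and $[A,B]=\{F:A\subseteq F\subseteq B\}$.

A *relative complex* is $S=K\setminus L$, where $L$ is a subcomplex of a finite simplicial complex $K$. We identify a set of nonempty faces with the union of the corresponding open simplices, so we always take $\emptyset\in L$. As in [W1], we may assume that $L$ contains no maximal face of $K$. A *facet* is a maximal face of $K$. A *ridge* is a face that has codimension one in every facet containing it.

**Types of tiles.** Let $R\subseteq\sigma$.

- The *basic tile* $[R,\sigma]$, of *order* $|R|$, is the simplex $\sigma$ deprived of its ridges $\sigma-v$ for $v\in R$.
- A *Morse tile* is a basic tile or a set $[R,\sigma]\setminus[R,\mu]$, where the *Morse face* $\mu\supseteq R$ has codimension at least two in $\sigma$.
- When $\mu=R$, this tile is *critical* of index $|R|$. The open simplex $\{\sigma\}$ is also critical, of index $\dim\sigma$. Other Morse tiles are *regular*.

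Since we discard the empty face, a closed simplex is a critical tile of index $0$.

**The tiles of a list.** List the facets in any order of nonincreasing dimension. The *tile* $T(\sigma)$ is the set of faces of $S$ for which $\sigma$ is the first facet containing them. It contains $\sigma$ and is upward closed in $[\emptyset,\sigma]$.

These tiles partition $S$. The union of any initial segment of them is closed in $S$, being the intersection of $S$ with a union of closed simplices. In particular, the union of the tiles of dimension at least $d$ is closed for every $d$. These are the conditions defining a *shellable tiling* [W1, Definition 2.5].

Such a tiling is a *Morse shelling* if all its tiles are Morse tiles, and a *shellable $h$-tiling* if all are basic or critical. So we only have to control the shapes of the tiles.

**Holes.** The *restriction set* of $\sigma$ is
$$R=\{v\in\sigma:\sigma-v\notin T(\sigma)\}.$$
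By upward closure, $T(\sigma)\subseteq[R,\sigma]$. The *holes* of $\sigma$ are the elements of
$$H=[R,\sigma]\setminus T(\sigma).$$
We count holes separately for each facet. The set $H$ is downward closed in $[R,\sigma]$, and the following two facts are immediate.

**(H1)** Every hole has codimension at least two in $\sigma$. Conversely, if $T(\sigma)$ is obtained from an interval $[R',\sigma]$ by removing elements of codimension at least two, then $R'=R$ and the removed elements are the holes.

**(H2)** The tile is basic or critical if and only if it has at most one hole. Otherwise, $R$ and $R+v$ are both holes for some vertex $v\notin R$.

**Subdivisions.** The *stellar subdivision* at a nonempty face $\tau$ introduces a vertex $a$. It replaces every facet $\sigma\supseteq\tau$ by the facets $\sigma-v+a$, for $v\in\tau$. The *carrier* of a face $G$ of the subdivision is
$$c(G)=\begin{cases}G&\text{if }a\notin G,\\ (G-a)\cup\tau&\text{if }a\in G.\end{cases}$$
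The faces of the *barycentric subdivision* are the chains $G$ of nonempty faces of $K$. Here $c(G)$ is the largest member of $G$, and $c(\emptyset)=\emptyset$. In both cases the subdivision of $S$ is $c^{-1}(S)$.

After a subdivision, we replace each facet $\sigma$ in the list by the facets subdividing it, in an order specified below. Dimensions remain nonincreasing. A face $G$ lies in one of the facets replacing $\sigma$ exactly when $c(G)\subseteq\sigma$. Therefore
$$\text{the tiles of the facets replacing }\sigma\text{ partition }c^{-1}(T(\sigma)).\tag{1}$$
In particular, a facet that is not subdivided keeps its tile.

## 3. Proof of Theorem 1

### Holes are conserved

Consider the stellar subdivision at $\tau$. Let $\sigma\supseteq\tau$ be a facet with restriction set $R$ and set of holes $H$. Enumerate $\tau$ as $v_1,\dots,v_m$, **starting with the $r$ vertices of $R\cap\tau$**. Replace $\sigma$ in the list by $\sigma_1,\dots,\sigma_m$, where $\sigma_i=\sigma-v_i+a$. Different facets $\sigma$ may use different enumerations of $\tau$. Put
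$$R_i=\begin{cases}(R\setminus\tau)\cup\{v_1,\dots,v_{i-1},a\}&\text{if }i\le r,\\ (R\setminus\tau)\cup\{v_1,\dots,v_{i-1}\}&\text{if }i>r.\end{cases}$$

**Lemma 2.** *We have*
$$T(\sigma_i)=\{G\in[R_i,\sigma_i]:c(G)\notin H\}.\tag{2}$$
*Suppose that no hole of $\sigma$ contains $\tau$, which by (H1) is automatic when $\tau$ is a facet or a ridge. Then $\sigma_i$ has restriction set $R_i$, and the holes of $\sigma$ are distributed among the $\sigma_i$: a hole $F$ goes to $\sigma_i$, where $v_i$ is the first vertex of $\tau$ not in $F$. No other holes appear.*

*Proof.* The first $\sigma_i$ containing a face $G$ of the subdivided simplex corresponds to the first $v_i$ not in $G$. By (1), $T(\sigma_i)$ therefore consists of the $G$ satisfying
$$\{v_1,\dots,v_{i-1}\}\subseteq G\subseteq\sigma_i,\qquad R\subseteq c(G),\qquad c(G)\notin H.$$
The middle condition says that $R\setminus\tau\subseteq G$ and $R\cap\tau\subseteq c(G)$. If $i>r$, the latter inclusion follows from the first condition. If $i\le r$, it is equivalent to $a\in G$, because $v_i\in R\setminus G$. This proves (2).

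If no hole contains $\tau$, then $c(G)\in H$ is equivalent to $G\in H$. A hole $F$ contains $R$, so it lies in $[R_i,\sigma_i]$ exactly when $v_i$ is the first vertex of $\tau$ not in $F$. It still has codimension at least two in $\sigma_i$, so (H1) finishes the proof. ∎

### Proof of (a): separate the holes

Consider the nonnegative integer
$$\Phi=(\text{number of holes})-(\text{number of facets having a hole}).$$
If $\Phi=0$, every facet has at most one hole, and we are done by (H2). Otherwise some facet $\sigma$ has two holes $R$ and $R+v$. Choose $\tau$ according to the prescribed type of the step.

- For a facet step, take $\tau=\sigma$.
- For a ridge step, take $\tau=\sigma-w$ for any $w\in\sigma\setminus(R+v)$. Since $w\notin R$, we have $\tau\in T(\sigma)$. Thus $\tau$ belongs to $S$ and lies in no earlier facet, hence in no facet of larger dimension than $\sigma$. So $\tau$ is a ridge.

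Subdivide at $\tau$. For $\sigma$, enumerate $\tau$ with $R$ first and $v$ next. For the other facets containing $\tau$, use any enumeration allowed above.

By Lemma 2, the number of holes is unchanged, and holes of different facets remain in different facets. The hole $R$ goes to $\sigma_{r+1}$, while $R+v$ goes to a later $\sigma_i$. Hence $\Phi$ strictly decreases.

The process therefore stops. The number of steps is at most the initial value of $\Phi$, which is at most $2^{n+1}N$ for $n=\dim K$. ∎

### Proof of (b)

Fix a total order on the vertices. The facets subdividing $\sigma$ correspond to the words $u_1\cdots u_d$ that list the vertices of $\sigma$. Such a word gives the chain $C=\{F_1,\dots,F_d\}$, where $F_i=\{u_1,\dots,u_i\}$. List the words lexicographically, and put
$$D=\{F_i:i<d,\ u_i>u_{i+1}\},\qquad M=\{F_i:F_i\notin T(\sigma)\}.$$

Given $G\subseteq C$, cut the word after position $i$ for each $F_i\in G$. The words whose chains contain $G$ are obtained by permuting letters within the resulting blocks. The first of them is the one with increasing blocks. So $C$ is the first chain of $\sigma$ containing $G$ exactly when $D\subseteq G$.

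By upward closure, $c(G)\in T(\sigma)$ exactly when $G\not\subseteq M$. Hence (1) gives
$$T(C)=[D,C]\setminus[D,M].$$
Here $M\ne C$, since $\sigma\in T(\sigma)$. If $D\not\subseteq M$, or if $M$ has codimension one in $C$, this tile is basic. Otherwise it is a Morse tile with Morse face $M$. ∎

### Proof of (c)

Fix $n$, and count operations on vertex labels and pointers at unit cost. The complexes $K$ and $L$ have $O(N)$ faces, so direct comparison finds the initial list and tiles in time $O(N^2)$. The construction in (b) then takes constant time per facet.

For (a), keep doubly linked lists of all facets, of the facets with at least two holes, and, for each face, of the facets containing it. Each facet stores its tile and pointers to its faces. Every new face has the form $F+a$ with $F$ an old face, so it can be created and found through a pointer stored at $F$. A step thus takes constant time per facet that it splits.

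A facet step splits one facet. A ridge step splits at most $2N$, because in the triangulation of each original facet a ridge lies in at most two facets. There are $O(N)$ steps, so the total time is $O(N^2)$. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

### The critical tiles

The definition of $R_i$ shows that
$$R_i=\sigma_i\iff R=\sigma\text{ and }i=m=r.\tag{3}$$
So subdivisions at facets and ridges conserve open simplices as well as holes. The final tiling in (a) therefore has one critical tile of index $|F|$ for each initial hole $F$, one of index $\dim\sigma$ for each initial tile $\{\sigma\}$, and no others. The number of critical tiles of each index depends only on the initial list.

### A universal subdivision, in linear time

A *facet round* subdivides every facet present at the start of the round. A *ridge round* subdivides, in any order, every ridge that is present at the start of the round and belongs to $S$. Ridges awaiting their turn remain ridges, since no ridge contains another and facets are replaced by facets of the same dimension.

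**Proposition 3.** *A relative complex of dimension $n$ carries a shellable $h$-tiling after any $n+1$ rounds, of either or both types. For fixed $n$, and vertices labelled by integers of size $O(N)$, the subdivision and shelling can be computed in time $O(N)$. For $n\ge2$, fewer than $n+1$ facet rounds do not always suffice.*

*Proof.* Let $V(\sigma)$ be the set of $v\notin R$ such that $R+v$ is a hole of $\sigma$. It has at most $n+1$ elements. By (H2), it suffices to show that each round lowers $\max_\sigma|V(\sigma)|$ as long as this maximum is positive.

Always enumerate $\tau$ with $R\cap\tau$ first and $V(\sigma)\cap\tau$ next. If $u\in V(\sigma_i)$, then $R_i$ and $R_i+u$ are holes of $\sigma$, so $u\in V(\sigma)$. Thus $V(\sigma_i)\subseteq V(\sigma)$. The inclusion is strict when $\tau$ meets $V(\sigma)$, because $v_{r+1}\in V(\sigma)$ then belongs either to all holes of $\sigma_i$ or to none. This settles facet rounds.

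In a ridge round, suppose $V(\sigma)\neq\emptyset$. As in the proof of (a), every $\sigma-u$ with $u\in\sigma\setminus R$ is a ridge belonging to $S$. So $\sigma$ is split during the round, say at $\tau=\sigma-w$. This ridge meets $V(\sigma)$ unless $V(\sigma)=\{w\}$.

In that case the holes are $R$ and $R+w$. Both go to $\sigma-u+a$, where $u=v_{r+1}\notin R+w$. This facet is split later in the same round, at its only old ridge $\sigma-u$. That ridge contains $w$, so the two holes are then separated. This settles ridge rounds.

For the running time, number the facets $\rho_1,\dots,\rho_N$ by nonincreasing dimension. Radix-sort the pairs $(F,j)$ with $F\subseteq\rho_j$, together with the pairs $(F,0)$ with $F\in L$. This gives the initial tiles and the lists used in (c) in time $O(N)$.

An unsubdivided ridge of a simplex lies in exactly one facet of any triangulation of that simplex. A round starting with $N'$ facets therefore splits a facet at most $(n+1)N'$ times. It takes time $O(N')$ and produces $O(N')$ facets. So $n+1$ rounds take time $O(N)$.

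For sharpness, let $S$ be an $n$-simplex deprived of its vertices, with $n\ge2$. After at most $n$ facet rounds, every facet still contains an original vertex. The first tile of any shelling is closed in $S$, so it is a facet deprived only of its original vertices. Its restriction set is empty, and it has at least two holes: $\emptyset$ and a vertex. By (H2), it is neither basic nor critical. ∎

### The tiling theorem

Formula (2) also gives the other main result of [W1]. We put $\mu=\emptyset$ for a basic tile.

**Proposition 4** ([W1, Theorem 1.1]). *Let $T$ be a Morse tile on $\sigma$, of order $k$ and with Morse face $\mu$. Let $\tau\subseteq\sigma$ have positive dimension.*

*(i) The stellar subdivision of $T$ at $\tau$ has a shelling in which one tile is isomorphic to $T$ and the others are regular Morse tiles. These others are basic if $\tau\not\subseteq\mu$.*

*(ii) Suppose that $T$ is regular and $\emptyset\ne\mu\subsetneq\tau$, and let $l=\dim\mu$. The subdivision also has a shelling consisting of two critical tiles of indices $l$ and $l+1$, of $l-k$ regular Morse tiles of orders $k,\dots,l-1$ with $(l-1)$-dimensional Morse faces, and of regular basic tiles.*

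The proof in [W1] also assumes regularity in (ii). Without it, the count $l-k$ would be $-1$.

*Proof.* Apply Lemma 2 to $S=T$. A new tile without holes is basic, and it is regular except in the case described by (3).

(i) For $j=r$ or $j=r+1$, whenever $1\le j\le m$, renaming $a$ as $v_j$ maps $[R_j,\sigma_j]$ onto $[R,\sigma]$. In each case below, it maps $T(\sigma_j)$ onto $T$.

- If $T$ has no holes, neither do the new tiles. Take $j=\max(r,1)$.
- If $H=[R,\mu]$ and $\tau\not\subseteq\mu$, choose $v_{r+1}\notin\mu$. All holes go to $\sigma_{r+1}$. Take $j=r+1$.
- If $\tau\subseteq\mu$, then (2) gives $T(\sigma_i)=[R_i,\sigma_i]\setminus[R_i,\mu-v_i+a]$. This Morse tile can be critical only for $i=m=r$. Take $j=\max(r,1)$.

(ii) Enumerate $\tau$ with $R$ first and $\mu\setminus R$ next. For $k<i\le l+1$, the holes of $\sigma_i$ form the interval $[\{v_1,\dots,v_{i-1}\},\mu-v_i]$, which is a singleton exactly when $i=l+1$. The facet $\sigma_{l+2}$ receives the single hole $\mu$. The other facets receive none. These are the stated tiles. ∎

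## References

[B] A. Björner, *Shellable and Cohen–Macaulay partially ordered sets*, Trans. Amer. Math. Soc. 260 (1980), 159–183.

[BW] A. Björner and M. Wachs, *Shellable nonpure complexes and posets. I*, Trans. Amer. Math. Soc. 348 (1996), 1299–1327.

[SW] N. Salepci and J.-Y. Welschinger, *Morse shellings and compatible discrete Morse functions*, arXiv:1910.13241.

[W1] J.-Y. Welschinger, *Shellable tilings on relative simplicial complexes and their $h$-vectors*, arXiv:2012.14667.

[W2] J.-Y. Welschinger, *Morse shellings out of discrete Morse functions*, arXiv:2205.15566.
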